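\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\Rc}{\check R}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$\medskip}

\title{Current operators in long range spin chains:\\ convergence and finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the boost deformations of Yang-Baxter integrable spin chains, whose first order terms are the current operators. We prove that, for a suitable choice of the charge densities, the perturbation series of the deformed charges and currents converge. For every length we construct exactly commuting, Hermitian and translation invariant charges, which differ from the truncated series by exponentially small wrapping terms. This determines the spectrum and the current mean values at small finite coupling. In the $SU(D)$-symmetric chains the mean values are given by the inverse Gaudin matrix of deformed nested Bethe equations, with an explicit error bound.
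\end{abstract}

\section{Introduction}

The mean values of the current operators close the equations of Generalized Hydrodynamics \cite{CDY,BCDF}. In finite volume they can be expressed through the one-particle charge eigenvalues and the inverse of the Gaudin matrix \cite{BPP}. Pozsgay \cite{P1} explained this formula, and extended it to the $SU(3)$ chain, by observing that every current is the first order term of one of the boost deformations of Bargheer, Beisert and Loebbert \cite{BBL}. An algebraic proof for local chains followed in \cite{P2}, and the XYZ model was treated in \cite{PP}.

These results concern the undeformed chain, and the deformation itself remained a formal series. Three questions were left open in \cite{P1}. Does the series converge? What does its truncation do to the finite volume spectrum? Is there a finite volume integrable model that contains all orders? The later works known to us are also perturbative. Long range Lax operators were studied order by order in \cite{Gombor,dLR}, where \cite{Gombor} also gives a prescription for the wrapping terms. The quantum group structure was recently found at first order \cite{SdL}.

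Here we answer the three questions for arbitrary combinations of boost deformations with small couplings. We allow any regular unitary $R$-matrix of difference form. The main application is the current mean value formula for the \emph{deformed} chains. The formula of \cite{P1} is its zero coupling limit.

We use inhomogeneous chains. The idea of matching the inhomogeneities to the deformed Bethe equations goes back to Beisert, Dippel and Staudacher \cite{BDS}, and was generalized in \cite{BBL}. A similarity transformation between the two kinds of chains was studied at low orders in \cite{GV,JKLS}, and \cite{JKLS} related it to boost operators and to an inhomogeneous corner transfer matrix. Our new step is to arrange complex inhomogeneities quasi-periodically, which makes the transformation convergent uniformly in the volume.

Section \ref{sec:ql} introduces the norms, and Section \ref{sec:local} the charges and currents. Convergence is proven in Section \ref{sec:long}. The finite volume model and its mean values are treated in Section \ref{sec:fin}, and the nested Bethe Ansatz in Section \ref{sec:su}. Section \ref{sec:disc} lists the limitations and some open problems.

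\section{Quasi-local operators and formal series}
\label{sec:ql}

The local Hilbert space is $\mathbb{C}^D$, and the shift $U$ acts as $UO(x)U^{-1}=O(x+1)$. The positive constants $C,c$ may change from line to line. They never depend on the volume, the position or the charge indices.

As a one-site operator basis we take the $D^2$ products of clock and shift matrices. A \emph{string} is a tensor product of basis elements that is non-trivial on a finite, non-empty set of sites. If $[x,x+m]$ is the smallest interval containing this set, we call $x$ the position and $m$ the diameter of the string. The commutator of two strings vanishes if their intervals are disjoint. Otherwise it is a string times a number of modulus at most $2$. We write $|O|$ for the sum of the moduli of the coefficients of $O$ in the product basis. This norm is submultiplicative and bounds the operator norm $\|O\|$.

A \emph{series} is a formal sum $\Phi=\sum_{n\ge1}s^n\Phi_n$, where $\Phi_n$ is a possibly infinite combination of strings of diameter at most $n$. We call $n$ the weight, put $\delta=s\partial_s$, and treat $s$ as real when taking adjoints. The series form a Lie algebra $\mathfrak g$, and the group $\exp\mathfrak g$ is defined order by order. Boost operators are allowed, because we have put no bound on the coefficients.

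A series is \emph{convergent} if the part of $\Phi_n$ at each position has norm at most $C^n$. A group element $K$ is convergent if $K=K(1)$, where
\begin{equation}
\partial_tK(t)=A(t)K(t),\qquad K(0)=1,
\end{equation}
and $A(t)$ is piecewise continuous and convergent uniformly in $t\in[0,1]$.

\head{Lemma 1.} {\it Let $K$ be convergent.
\begin{enumerate}
\item[(a)] If $O$ is a string of diameter $m$, the coefficient of $s^n$ in $K^{\pm1}OK^{\mp1}$ is supported within distance $n$ of the interval of $O$, and has norm at most $C^{m+n}$.
\item[(b)] The convergent elements form a group, which preserves convergent series under conjugation.
\item[(c)] An element $K'$ is convergent if and only if $K'^{-1}\delta K'$ is, or equivalently $\delta K'K'^{-1}$.
\item[(d)] If $A$ is holomorphic in a parameter, with uniform bounds on a disc of radius one, then $\partial K\,K^{-1}$ is convergent at the centre of the disc.
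\end{enumerate}
The constants in the conclusions depend only on those in the hypotheses.}

\head{Proof.} In the Dyson series for (a), consider $r$ nested commutators with weights adding up to $n$. At each step at most $m+n+1$ positions contribute. There are at most $2^n$ choices of the weights, and time ordering gives $1/r!$. The total is at most $(2C)^ne^{2(m+n+1)}$. Statement (b) follows from (a) by concatenating and reversing paths. For (c) and (d) we use
\[
K^{-1}\delta K=\int_0^1K(t)^{-1}\delta A(t)K(t)\,dt,
\]
its analogue for $\partial$, and the Cauchy estimate. For the converse in (c), note that the path obtained by $s\to ts$ in $K'^{-1}$ has the generator $-\sum_nt^{n-1}s^n(K'^{-1}\delta K')_n$. \done

Now let $\Phi$ be $L$-periodic. We define $\Phi^{[L]}$ by keeping the weights $n<L$ and placing one period on a ring of $L$ sites. Two intervals whose diameters add up to less than $L$ can meet in only one way on the ring. Hence $\Phi\mapsto\Phi^{[L]}$ respects commutators modulo $s^L$.

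For a periodic group element we define $K^{[L]}(s)$ by
\[
\delta K^{[L]}=(\delta K\,K^{-1})^{[L]}K^{[L]},\qquad K^{[L]}(0)=1.
\]
Identities between periodic elements then hold on the ring modulo $s^L$. If $K$ is convergent, $K^{[L]}$ and its inverse are bounded by $C^L$ on a disc in $s$ that does not depend on $L$.

Such identities become estimates by the Schwarz lemma. For $f$ holomorphic on $|s|\le s_0$,
\begin{equation}
\label{schwarz}
\|f\|\le C^L\ \text{ and }\ f\equiv0 \bmod s^L\quad\Longrightarrow\quad\|f(s)\|\le(C|s|/s_0)^L .
\end{equation}

\section{Local charges and currents}
\label{sec:local}

Let $\Rc(u)$ be a two-site operator, holomorphic near $u=0$, such that
\begin{equation}
\label{YB}
\begin{gathered}
\Rc_{12}(u)\Rc_{23}(u+v)\Rc_{12}(v)=\Rc_{23}(v)\Rc_{12}(u+v)\Rc_{23}(u),\\
\Rc(0)=1,\qquad \Rc(u)^{-1}=\Rc(-u)=\Rc(\bar u)^\dagger .
\end{gathered}
\end{equation}
We fix the scalar factor by $\det\Rc=1$. Examples are the XXZ, XYZ and $SU(D)$ chains.

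Take inhomogeneities $\theta_x$ and put $g_x(u)=\Rc_{x-1,x}(u-\theta_x)$. The charge densities are defined by
\begin{equation}
\label{dens}
q(x;u)=-i\,(g_{x-1}g_{x-2}\cdots)^{-1}\,g_x^{-1}\partial_ug_x\,(g_{x-1}g_{x-2}\cdots),
\end{equation}
\begin{equation}
\int_0^uq(x;u')\,du'=\sum_{\alpha\ge2}u^{\alpha-1}q_\alpha^\theta(x),\qquad Q^\theta_\alpha=\sum_xq^\theta_\alpha(x).
\end{equation}
At $\theta=0$ the $Q^0_\alpha$ are the usual local charges, and $Q_2^0$ is the Hamiltonian. For a sequence $\nu=(\nu_\alpha)_{\alpha\ge2}$ we write $\nu\cdot Q=\sum_\alpha\nu_\alpha Q_\alpha$. We also put $\vv(u)=(u^{\alpha-1})_{\alpha\ge2}$, and say that $\nu$ is \emph{bounded by} $a$ if $|\nu_\alpha|\le a^{\alpha-1}$.

We give weight one to $u$ and $\theta_x$, and weight $\alpha-1$ to the component $\alpha$ of any such sequence. The variable $s$ counts this weight and is usually not written. Each further gate that acts non-trivially in \eqref{dens} raises the weight. So the weight $n$ part of $\vv(u)\cdot q^\theta(x)$ is supported on $[x-n,x]$. It is traceless, and by the Cauchy estimate its norm is at most $(Ca)^n$ when $|u|,|\theta_y|\le a$.

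The boost deformation \cite{BBL,P1} has couplings $\kappa=(\kappa_\alpha)_{\alpha\ge 2}$. With $\partial_\alpha=\partial/\partial\kappa_\alpha$ and $\mB[q]=\sum_xx\,q(x)$, its generating equation is
\begin{equation}
\label{flow}
\partial_\alpha Q^\kappa_\beta=-i\big[\mB[q^\kappa_\alpha],Q^\kappa_\beta\big]=\sum_xJ^\kappa_{\alpha,\beta}(x),
\end{equation}
where $Q_\alpha^\kappa=\sum_xq_\alpha^\kappa(x)$ and the currents satisfy
\begin{equation}
\label{cont}
i[Q^\kappa_\beta,q^\kappa_\alpha(x)]=J^\kappa_{\alpha,\beta}(x)-J^\kappa_{\alpha,\beta}(x+1).
\end{equation}
The densities are fixed only up to a lattice derivative. Changing them adds an extensive operator to the generator, which amounts to a change of basis \cite{P1}. We will make a particular choice.

\subsection{Strategy}

A direct estimate of \eqref{flow} loses two powers of the range at each order, one from the number of overlapping terms and one from the boost. This is too much for convergence.

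The Bethe equations suggest a different route. They depend on the inhomogeneities only through the average of $\vv(\theta_x)$, and this average plays the role of $\kappa$. In general it can be realized only by complex $\theta_x$, so the inhomogeneous chain is neither Hermitian nor translation invariant. We will restore both properties by a similarity transformation. Its size is controlled by the partial sums of $\vv(\theta_x)-\kappa$, and these stay bounded for a quasi-periodic arrangement.

\section{Long range deformations}
\label{sec:long}

\subsection{Changing the inhomogeneities}

A \emph{configuration} is a family of sequences $\xi_x$, $x\in\mathbb Z$, such that
\begin{equation}
\xi_{x+1}-\xi_x=\vv(\theta_x)
\end{equation}
for some $\theta_x$. Let $\tau_j$ be the exchange of $\theta_j$ and $\theta_{j+1}$, which changes only $\xi_{j+1}$, and put $r_j=\Rc_{j,j+1}(\theta_j-\theta_{j+1})$. The operator in the next lemma is a version of the corner transfer matrix of \cite{JKLS}.

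\head{Lemma 2.} {\it There is a unique $W[\xi]\in\exp\mathfrak g$ with $W[0]=1$ and
\begin{equation}
\label{conn}
dW\,W^{-1}=-i\sum_xd\xi_x\cdot q^\theta(x).
\end{equation}
The charges $Q^\theta_\alpha$ commute, and for every $x$-independent sequence $\nu$
\begin{gather}
\label{W1}
Q_\alpha^\theta=WQ_\alpha^0W^{-1},\qquad W[\xi+\nu]=W[\xi]e^{-i\nu\cdot Q^0}=e^{-i\nu\cdot Q^\theta}W[\xi],\\
\label{W2}
U^{-1}W[\xi]U=W[\xi_{\cdot+1}],\qquad W[\xi]^\dagger=W[\bar\xi]^{-1},\qquad W[\tau_j\xi]=r_jW[\xi].
\end{gather}}

\head{Proof.} Put $\Gamma_j=\cdots g_{j+2}(\theta_j)g_{j+1}(\theta_j)$. Since $g_j(\theta_j)=1$, the product in \eqref{dens} is cut at $j$ when $u=\theta_j$. Therefore
\[
A_j\equiv\sum_{x>j}q(x;\theta_j)=-i\Gamma_j^{-1}\partial_{\theta_j}\Gamma_j .
\]
For $j<k$ the Yang-Baxter equation gives $\Gamma_j(\tau_k\theta)\,r_k=\Rc_{k-1,k}(\theta_k-\theta_{k+1})\Gamma_j(\theta)$. The first factor on the right does not depend on $\theta_j$, so
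\begin{equation}
\label{exch}
A_j(\tau_k\theta)=r_kA_j(\theta)r_k^{-1}.
\end{equation}
We iterate this to move $\theta_k$ to $+\infty$. Every coefficient stabilizes after finitely many steps, and we find that $\Gamma_kA_j\Gamma_k^{-1}$ is independent of $\theta_k$. Also $A_k$ is independent of $\theta_j$. Thus
\begin{equation}
\label{flat}
\partial_{\theta_k}A_j+i[A_k,A_j]=0,\qquad\partial_{\theta_j}A_k=0\qquad(j<k).
\end{equation}
Sending $j\to-\infty$, and then also $k\to-\infty$, we obtain
\begin{equation}
\label{flat2}
\partial_{\theta_k}Q^\theta_\alpha+i[A_k,Q^\theta_\alpha]=0,\qquad[Q_\alpha^\theta,Q_\beta^\theta]=0.
\end{equation}

Fix a string and a weight, and choose $x_0$ far to the left of the string. In the coordinates $\theta_j$ and $\xi_{x_0}$, the relevant part of the one-form in \eqref{conn} is $\sum_{j\ge x_0}A_jd\theta_j+d\xi_{x_0}\cdot Q^\theta$. Equations \eqref{flat} and \eqref{flat2} say that it is flat. Its coefficients are polynomials in finitely many coordinates, so $W$ exists order by order. Then \eqref{W1} follows from \eqref{flat2}.

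In each relation of \eqref{W2} both sides solve the same differential equation. This is immediate for the first two. For the third, the $\theta_j$ component follows by differentiating $\Gamma_j(\theta)=\Gamma_{j+1}(\tau_j\theta)r_j$. The $\theta_{j+1}$ component follows from the same identity at $\tau_j\theta$, since $r_j(\tau_j\theta)=r_j^{-1}$. The components $\theta_k$ with $k<j$, and $\xi_{x_0}$, follow from \eqref{exch}. For $k>j+1$ the operator $A_k$ commutes with $r_j$ and is unchanged. \done

\subsection{Quasi-periodic configurations}

For a sequence $\mu$ bounded by $a$, define the rapidity map
\begin{equation}
\Omega_\mu(u)=u\exp\Big(-\sum_{\alpha\ge2}\frac{\mu_\alpha u^{1-\alpha}}{\alpha-1}\Big).
\end{equation}
For $|u|\ge2a$ the exponential has modulus between $1/2$ and $2$. We apply Rouch\'e's theorem to $1/\Omega_\mu$ as a function of $1/u$. It shows that for $|w|>4a$ the equation $\Omega_\mu(u)=w$ has exactly one solution $u=F_\mu(w)$ with $|u|>2a$. This solution is holomorphic in $w$ and $\mu$, and $|F_\mu(w)|\le2|w|$. A change of variables gives
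\begin{equation}
\label{moments}
\oint\frac{dw}{2\pi iw}\vv(F_\mu(w))=\oint\frac{du}{2\pi i}\frac{\Omega_\mu'(u)}{\Omega_\mu(u)}\vv(u)=\mu .
\end{equation}
For $\mu=\vv(\theta)$ we have $F_\mu(w)=\theta+w$.

Put $\omega=e^{2\pi i\sqrt2}$. We call a phase $\eta$ \emph{admissible} if
\begin{equation}
\label{dioph}
|1-\omega^k\eta^l|\ge c\,h^{-17},\qquad h=|k|+|l|,
\end{equation}
for all integers $k,l$ with $k\ne0$ or $\eta^l\ne1$. Here $c$ is a small absolute constant. Multiplying algebraic conjugates shows that $k\sqrt2+l\sqrt3$ has distance at least $ch^{-3}$ from $\mathbb Z$. So $e^{\pm2\pi i\sqrt3}$ are admissible.

There is also an admissible primitive $L$-th root of unity for every $L$. An interval of length $y$ contains at least $y/d(L)-d(L)$ integers coprime to $L$, where $d(L)=O(L^{1/8})$ is the number of divisors. Hence there is a $b$ coprime to $L$ with $|b/L-\sqrt3|\le CL^{-3/4}$. For $h\le cL^{1/8}$, \eqref{dioph} with $\eta=e^{2\pi ib/L}$ follows from the bound for $\sqrt3$. For larger $h$, the distance of $k\sqrt2+lb/L$ from $\mathbb Z$ is at least $c/(L^2|k|)$ if $k\neq0$, and at least $1/L$ otherwise. Since now $L\le Ch^8$, we again obtain \eqref{dioph}.

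Let $\Theta(z,z')$ be holomorphic and bounded on $\frac12\le|z|,|z'|\le2$, and expand $\vv(\Theta)=\sum c_{kl}z^kz'^l$. For admissible $\eta$ we define a configuration by
\begin{equation}
\label{qp}
\theta_x=\Theta(\omega^x,\eta^x),\qquad\mu=\sum_{l:\,\eta^l=1}c_{0l},\qquad
\xi_x=x\mu+\sum_{\omega^k\eta^l\ne1}\frac{c_{kl}(\omega^k\eta^l)^x}{\omega^k\eta^l-1}.
\end{equation}
We call $\mu$ its mean. The $c_{kl}$ decay as $2^{-h}$. By \eqref{dioph}, $\xi_x-x\mu$ is therefore bounded by $C\sup|\Theta|$, uniformly in $x$ and $\eta$.

\head{Lemma 3.} {\it Suppose that $\Theta=\Theta(z')$ and $|\Theta|\le a$, and let $\xi$ be the configuration \eqref{qp}, with mean $\mu$. Let $\xi^*$ be the configuration of the function $F_\mu(20az)$. Then $W[\xi]W[\xi^*]^{-1}$ is convergent, with a constant depending only on $a$ and $\Rc$.}

\head{Proof.} We join the two functions by two consecutive paths, with $t\in[0,1]$:
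\begin{equation}
\Theta(z')+20atz,\qquad\qquad F_{(1-t)\vv(\Theta(z'))+t\mu}(20az).
\end{equation}
To compute the mean we first average over $z$. This gives $\vv(\Theta(z'))$ on the first path, and $(1-t)\vv(\Theta(z'))+t\mu$ on the second, by \eqref{moments}. So the mean equals $\mu$ throughout, and the term $x\mu$ in \eqref{qp} does not depend on $t$.

Both functions are holomorphic and bounded by $Ca$ for complex $t$ within distance $1/2$ of $[0,1]$. Hence $\partial_t\xi_x$ is bounded by $Ca$, uniformly in $x$. The generator \eqref{conn} is then convergent along both paths. \done

\subsection{The translation invariant chain}

Given $\kappa$ bounded by some constant, consider the configurations with $\Theta(z')=F_\kappa(wz')$ and $\eta=e^{\pm2\pi i\sqrt3}$, where $|w|$ is large enough. They all have mean $\kappa$. Let $\mathbb E$ be the uniform average over the phase of $w$ and the two signs. Following the usual averaging idea for compact group actions, we define $W_\kappa\in\exp\mathfrak g$ by
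\begin{equation}
\label{Wk}
W_\kappa^{-1}\delta W_\kappa=\mathbb E\big[W[\xi]^{-1}\delta W[\xi]\big],\qquad Q_\alpha^\kappa=W_\kappa Q_\alpha^0W_\kappa^{-1}.
\end{equation}

\head{Theorem 1.} {\it The $Q_\alpha^\kappa$ are commuting, translation invariant power series in $\kappa$, and they reduce to $Q_\alpha^0$ at $\kappa=0$. They have translation covariant densities and currents, Hermitian for real $\kappa$, which satisfy \eqref{flow} and \eqref{cont} for all $\alpha,\beta$.

The terms of weight $n$ in $\kappa$ consist of strings of diameter at most $n+\alpha-1$ in $q_\alpha^\kappa(x)$, and at most $n+\alpha+\beta-2$ in $J^\kappa_{\alpha,\beta}(x)$. These strings lie within a comparable distance of $x$. If $|\kappa_\gamma|\le\rho^{\gamma-1}$ for all $\gamma$, the norms of these terms are at most
\begin{equation}
C^{n+\alpha}\rho^n\qquad\text{and}\qquad C^{n+\alpha+\beta}\rho^n,
\end{equation}
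respectively, where $C$ depends only on $\Rc$.}

\medskip
For $\rho<1/C$ the series thus converge absolutely, also for complex couplings. Their tails decay exponentially, so the charges are quasi-local.

\head{Proof.} \emph{Dependence on $\kappa$.} Give $w$ weight one. Then $\theta_x$ and $\xi_{x}$ are homogeneous Laurent series in $w$. They have finitely many positive powers in each component, and their coefficients are polynomials in $\kappa$. The average extracts the term $w^0$. So the weight $n$ part of $W_\kappa$ is a polynomial of weight $n$ in $\kappa$, independent of $|w|$. By homogeneity it suffices to prove the estimates for $\rho=1$.

\emph{Symmetries.} We have $\xi_{x+1}(w)=\xi_x(\eta w)+\kappa$. With $E=e^{-i\kappa\cdot Q^0}$, Lemma 2 gives $U^{-1}W[\xi(w)]U=W[\xi(\eta w)]E$. After averaging, $U^{-1}W_\kappa U$ and $W_\kappa E$ have the same logarithmic derivative. Thus
\begin{equation}
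\label{cov}
U^{-1}W_\kappa U=W_\kappa\,e^{-i\kappa\cdot Q^0},
\end{equation}
and $Q_\alpha^\kappa$ is translation invariant. For real $\kappa$ the ensemble is invariant under complex conjugation. By \eqref{W2} the average in \eqref{Wk} is then anti-Hermitian, so $W_\kappa$ is unitary.

\emph{Convergence.} Write $W[\xi]=KW[\xi^*]$ and $W_\kappa=K_*W[\xi^*]$. Then \eqref{Wk} becomes
\[
K_*^{-1}\delta K_*=\mathbb E[K^{-1}\delta K],
\]
so $K_*$ is convergent by Lemmas 1 and 3. Using Lemma 3 once more, with a common bound $a$, we conclude that
\begin{equation}
\label{S}
S=W_\mu W[\xi]^{-1}\quad\text{is convergent}
\end{equation}
for \emph{every} configuration $\xi$ as in Lemma 3, where $\mu$ is its mean. By \eqref{W1} this remains true if a bounded constant sequence is added to $\xi$. For any member of the ensemble we have $Q^\kappa_\alpha=SQ_\alpha^\theta S^{-1}$, so Lemma 1 bounds the charges.

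\emph{Densities.} Let $X_\alpha=\partial_\alpha W_\kappa\,W_\kappa^{-1}$. Equation \eqref{cov} gives $U^{-1}X_\alpha U=X_\alpha-iQ^\kappa_\alpha$. If $b(x)$ is the part of $Q_\alpha^\kappa$ at position $x$, it follows that
\[
X_\alpha=-i\sum_x\big(x\,b(x)-y(x)\big),
\]
where $y(x)$ is translation covariant and consists of strings at position $x$. We choose
\[
q^\kappa_\alpha(x)=b(x)+y(x+1)-y(x).
\]
Then $X_\alpha=-i\mB[q_\alpha^\kappa]$, which is the first equality in \eqref{flow}.

To bound $y(0)$, which is the part of $-iX_\alpha$ at position zero, we write
\[
X_\alpha=\partial_\alpha S\,S^{-1}-iS\Big(\sum_x\partial_\alpha\xi_x\cdot q^\theta(x)\Big)S^{-1}.
\]
The whole construction is holomorphic for $\kappa$ bounded by $2$. So the first term is convergent by Lemma 1(d), and $|\partial_\alpha\xi_{x,\gamma}|\le(1+|x|)C^{\gamma-1}$. At weight $n$, only $|x|\le2n$ contributes to position zero. Lemma 1(a) then gives a geometric bound.

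\emph{Currents.} Put $J^\kappa_{\alpha,\beta}(x)=\sum_{x'\ge x}i[Q_\beta^\kappa,q_\alpha^\kappa(x')]$. Strings far to the right of $x$ cancel, because the charges commute. At weight $n$ only polynomially many terms in $n+\alpha+\beta$ remain, which gives the bound. Equation \eqref{cont} is immediate, and summation by parts gives the second equality in \eqref{flow}. \done

\section{Finite volume and the current mean values}
\label{sec:fin}

From now on $\rho$ is small, and $\kappa$ is real and bounded by $\rho$. We denote by $Q_\beta^{[L]}$ the series $Q_\beta^\kappa$, truncated at weight $L-\beta$ in $\kappa$ and placed on the ring. Likewise $J^{[L]}_{\alpha,\beta}(x)$ is truncated at weight $L+1-\alpha-\beta$. These are the orders that fit into the volume, and \eqref{flow} gives
\begin{equation}
\label{flowL}
\partial_\alpha Q_\beta^{[L]}=\sum_{x=1}^LJ^{[L]}_{\alpha,\beta}(x).
\end{equation}
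The truncated charges do not commute in general. We now construct commuting ones.

\subsection{The inhomogeneous ring}

Let $[\ ]_+$ denote the polynomial part at infinity. We choose $\theta_1,\dots,\theta_L$ to be the roots of
\begin{equation}
\label{P}
\mP(u)=\big[\Omega_\kappa(u)^L\big]_+-w^L,\qquad w=2^9\rho .
\end{equation}
For later use, we allow in this subsection complex $\kappa$ bounded by $a=2\rho$.

The coefficient of $u^{-n}$ in $(\Omega_\kappa/u)^L$ has modulus at most $2^L(2a)^n$. For $|u|\ge16a$ the terms with $n>L$ therefore add up to less than $4^{-L}$, while $|\Omega_\kappa/u|^L\ge(15/16)^L$. So the zeros of $[\Omega_\kappa^L]_+$ lie in $|u|<16a$. Let $\nu$ be the average of $\vv$ over these zeros. Then $[\Omega^L_\kappa]_+=\Omega_\nu^L$, and the roots of $\mP$ are distinct and can be ordered as
\begin{equation}
\theta_x=F_\nu(w\eta^x),
\end{equation}
with $\eta$ an admissible primitive $L$-th root of unity. This is a periodic configuration of the type in Lemma 3. Since $\mP=\Omega_\kappa^L\,(1+O(u^{-L}))$, its mean satisfies
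\begin{equation}
\label{mean}
\mu_\alpha=\kappa_\alpha\qquad(\alpha\le L).
\end{equation}
For real $\kappa$ we have $\bar\theta_x=\theta_{L-x}$.

We divide all data by the appropriate powers of $\rho$. They are then bounded by absolute constants, and the original values are recovered at $s=\rho$. This allows us to use \eqref{schwarz} with $s$ as a complex variable.

The commuting transfer matrices are
\[
t(u)=\mathrm{Tr}_0\,R_{0L}(u-\theta_L)\cdots R_{01}(u-\theta_1),\qquad R=P\Rc,
\]
where $P$ is the permutation operator. Regard the $u_x=u-\theta_x$ as independent variables. If one of them, $u_y$, vanishes, then $t=Ug_{y-1}\cdots g_{y+1}$, with the gates in cyclic order. This has two consequences.

First, let $\bar t=t(\bar u;\bar\theta)^\dagger$. Then $\bar t\,t-1$ is divisible by $\prod_xu_x$, and it is bounded by $C^L$ on a fixed polydisc. By \eqref{schwarz}, $t$ is invertible on a smaller fixed polydisc, with $\|t^{-1}\|\le C^L$.

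Second, $-it^{-1}\partial t/\partial u_x$ equals $q(x;u)$ whenever some $u_y$ with $y\ne x$ vanishes. Every monomial of degree at most $L-2$ omits such a variable. Hence
\begin{equation}
\label{ell}
\ell(u)\equiv-i\int_0^ut^{-1}\partial_{u'}t\,du'=\big(\vv(u)\cdot Q^\theta\big)^{[L]}\mod s^L .
\end{equation}
By \eqref{schwarz}, $\|\ell(u)\|\le CL$ for bounded $u$ and $|s|$ below a fixed constant.

Consider the polynomial of degree less than $L$ that agrees with $\ell(u)$ at $\theta_1,\dots,\theta_L$. For $2\le\beta\le L$, let $I_\beta$ be its coefficient of $u^{\beta-1}$. Hermite's contour formula for the interpolation shows that $s^{\beta-1}I_\beta$ is holomorphic and bounded by $C^L$ on a fixed disc. Interpolation does not change the terms of weight less than $L$ in \eqref{ell}, so
\begin{equation}
\label{I}
s^{\beta-1}I_\beta\equiv(s^{\beta-1}Q^\theta_\beta)^{[L]}\mod s^L .
\end{equation}

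\subsection{Exactly commuting charges}

\head{Theorem 2.} {\it There are constants $C$ and $\rho_0>0$, depending only on $\Rc$, with the following property. For every $L\ge2$ and $\rho\le\rho_0$ there is an invertible operator $V$, real analytic in $\kappa$, such that $Vt(u)V^{-1}$ commutes with $U$. The commuting, translation invariant charges $Q_{\beta,L}=VI_\beta V^{-1}$, $2\le\beta\le L$, are Hermitian, and
\begin{equation}
\label{wrap}
\big\|Q_{\beta,L}-Q_\beta^{[L]}\big\|\le C^L\rho^{L+1-\beta}.
\end{equation}}

By Weyl's inequality, all $D^L$ ordered eigenvalues of the truncated charge $Q_\beta^{[L]}$ agree with those of $I_\beta$ within the error \eqref{wrap}. There is no restriction on the particle density.

\head{Proof.} \emph{Charges.} Continue $\theta$ periodically, normalize $\xi_1=0$, and take the convergent element $S$ of \eqref{S}. Under a shift by $L$ sites, $W_\mu$ and $W[\xi]$ acquire the same factor, so $S$ is $L$-periodic. Write $\hat O=S^{[L]}O\,(S^{[L]})^{-1}$. We have $SQ_\beta^\theta S^{-1}=Q_\beta^\mu$, so \eqref{mean}, \eqref{I} and \eqref{schwarz} give
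\begin{equation}
\label{hatI}
\big\|\hat I_\beta-Q_\beta^{[L]}\big\|\le C^L\rho^{L+1-\beta}.
\end{equation}
Here $\hat I_\beta$ is holomorphic, and the estimate holds for complex $\kappa$ bounded by $2\rho$.

\emph{Translations.} We have $t(\theta_1)=U\Gamma$, where $\Gamma=g_L(\theta_1)\cdots g_2(\theta_1)$ moves $\theta_1$ to the end of the chain. By \eqref{YB}, a product of exchanges depends only on the resulting permutation. Performing $L$ such moves therefore gives $\prod_xt(\theta_x)=1$. Thus
\begin{equation}
\tilde U=t(\theta_1)\exp\Big(\frac iL\sum_x\big(\ell(\theta_x)-\ell(\theta_1)\big)\Big)
\end{equation}
commutes with $t(u)$ and satisfies $\tilde U^L=1$.

On the infinite chain, apply $\Gamma$ in every block of $L$ sites. This turns $\xi_x$ into $\xi_{x+1}-\vv(\theta_1)$. Lemma 2 then gives
\[
U\Gamma\,e^{-i\vv(\theta_1)\cdot Q^\theta}=W[\xi]\,U\,W[\xi]^{-1},
\]
while \eqref{cov} gives $W_\mu UW_\mu^{-1}=Ue^{-i\mu\cdot Q^\mu}$. Together they yield
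\[
S\,U\Gamma\,e^{i(\mu-\vv(\theta_1))\cdot Q^\theta}S^{-1}=U .
\]
On the ring this holds modulo $s^L$. Using \eqref{ell} and \eqref{schwarz} we get
\begin{equation}
\label{hatU}
\big\|S^{[L]}\tilde U(S^{[L]})^{-1}-U\big\|\le(C\rho)^L .
\end{equation}

\emph{Hermiticity.} Let $M$ be the product of exchanges that takes $\theta_1,\dots,\theta_L$ to $\bar\theta_1,\dots,\bar\theta_L$. The permutation is an involution, so $M^\dagger=M$ by \eqref{YB}. We have $t(u;\bar\theta)=Mt(u;\theta)M^{-1}$. The product form of $t(\theta_x)$ also gives $t(\theta_x;\theta)^\dagger=t(\bar\theta_x;\bar\theta)^{-1}$. Hence
\[
M^{-1}t(\theta_x)^\dagger M=t(\bar\theta_x)^{-1},\qquad
M^{-1}\big(\ell(\theta_x)-\ell(\theta_y)\big)^\dagger M=\ell(\bar\theta_x)-\ell(\bar\theta_y).
\]
The second relation follows from the first by taking logarithms for small real $s$, and extends to $s=\rho$ by analyticity. The interpolation weights that define $I_\beta$ add up to zero, and they are conjugated together with the nodes. Therefore
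\begin{equation}
\label{metric}
I_\beta^\dagger M=MI_\beta,\qquad\tilde U^\dagger M\tilde U=M .
\end{equation}

The operator $M$ contains of order $L^2$ gates, so we need a better bound than the obvious one. The configurations $\xi$ and $\bar\xi$ agree at $x\equiv1\bmod L$, and $W_\mu$ is unitary. By \eqref{W2},
\[
S^\dagger S=W[\bar\xi]W[\xi]^{-1}=\text{the product of $M$ over all blocks},
\]
to all orders in $s$. The left side is convergent. By Lemma 1(c), $\|\delta M\,M^{-1}\|\le CL|s|$ on a fixed disc, and so $\|M\|\le C^L$ there. Moreover $(S^{[L]})^\dagger S^{[L]}\equiv M \bmod s^L$. Hence the Hermitian operator
\[
M'=\big((S^{[L]})^\dagger\big)^{-1}M\,(S^{[L]})^{-1}
\]
satisfies $\|M'-1\|\le(C\rho)^L$. In particular it is positive.

\emph{The final correction.} Put $Z_1=M'^{1/2}$. By \eqref{metric}, the $Z_1\hat I_\beta Z_1^{-1}$ are Hermitian, and $U_1=Z_1S^{[L]}\tilde U(Z_1S^{[L]})^{-1}$ is unitary. We have $U_1^L=1$, and $U_1$ is within $(C\rho)^L$ of $U$ by \eqref{hatU}. The operator
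\[
\frac1L\sum_{n=0}^{L-1}U^nU_1^{-n}
\]
intertwines $U_1$ with $U$ and is within $(C\rho)^L$ of the identity. The same holds for the unitary factor $Z_2$ of its polar decomposition. We set $Z=Z_2Z_1$ and $V=ZS^{[L]}$. Then $V\tilde UV^{-1}=U$ and $\|Z-1\|\le(C\rho)^L$, so \eqref{hatI} implies \eqref{wrap}. \done

\subsection{Mean values}

We can now use the Hellmann-Feynman argument of \cite{P1} at finite coupling. Let us vary one coupling $\kappa_\alpha$ at fixed $\rho$. The $Q_{\beta,L}$ form a real analytic family of commuting Hermitian matrices. By Rellich's theorem \cite{Kato}, applied successively to them, they have an orthonormal eigenbasis that is analytic in $\kappa_\alpha$. We can choose it to diagonalize $U$ as well.

\head{Theorem 3.} {\it Let $\rho\le\rho_0$ and $\alpha+\beta-1\le L$. Let $\ket\phi$ be a normalized eigenvector of $U$ and $Q_{\beta,L}$, depending differentiably on $\kappa_\alpha$, and let $E_\beta$ be its charge eigenvalue. Then
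\begin{equation}
\label{HF}
\Big|\bra\phi J^{[L]}_{\alpha,\beta}(x)\ket\phi-\frac1L\partial_\alpha E_\beta\Big|\le C^L\rho^{L+2-\alpha-\beta}.
\end{equation}}

\head{Proof.} The vectors $Z^{-1}\ket\phi$ and $\bra\phi Z$ are right and left eigenvectors of $\hat I_\beta$, with overlap one. Hence $\partial_\alpha E_\beta=\bra\phi Z\,\partial_\alpha\hat I_\beta\,Z^{-1}\ket\phi$. The Cauchy estimate for \eqref{hatI}, on a disc of radius $\rho^{\alpha-1}$, gives
\[
\big\|\partial_\alpha\hat I_\beta-\partial_\alpha Q_\beta^{[L]}\big\|\le C^L\rho^{L+2-\alpha-\beta}.
\]
Removing $Z$ costs at most $(C\rho)^L$. The claim follows from \eqref{flowL} and the translation invariance of the state. \done

No assumption about level spacings was needed.

\section{$SU(D)$-symmetric models}
\label{sec:su}

Let $\Rc(u)=f(u)(1+iuP)/(1+iu)$, with the scalar $f$ fixed by $\det\Rc=1$. Then $Q_2^0=\sum_xP_{x,x+1}$ up to a constant. We define the momentum and the one-particle eigenvalues by
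\begin{equation}
e^{ip(\lambda)}=\frac{\lambda+i/2}{\lambda-i/2},\qquad p(\lambda)-p(\lambda-u)=\sum_{\alpha\ge2}h_\alpha(\lambda)u^{\alpha-1}.
\end{equation}
These differ from the conventions of \cite{P1} by signs and factorials.

We use the following standard facts from the nested Bethe Ansatz \cite{KR}. The Bethe vectors depend on rapidities $\lambda^{(a)}_j$, $a=1,\dots,D-1$, which satisfy
\begin{equation}
\label{BE}
\delta_{a,1}\sum_{x=1}^Lp(\lambda_j^{(a)}-\theta_x)+\sum_{b=a\pm1}\sum_kp(\lambda^{(a)}_j-\lambda^{(b)}_k)-\sum_{k\ne j}p\Big(\frac{\lambda_j^{(a)}-\lambda_k^{(a)}}2\Big)\in2\pi\mathbb Z .
\end{equation}
We consider solutions for which all terms are finite, the rapidities on each level are distinct, and the Bethe vector $\ket\psi$ is non-zero. There are at most $L$ rapidities $\lambda_j=\lambda_j^{(1)}$ on the first level. The transfer matrix eigenvalue $\Lambda(u)$ agrees at $u=\theta_1,\dots,\theta_L$ with
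\begin{equation}
\Lambda_1(u)=\prod_xf(u-\theta_x)\prod_je^{-ip(\lambda_j-u)}.
\end{equation}

By Theorem 2, $V\ket\psi$ is an exact eigenvector of the long range chain, so \eqref{BE} are its exact Bethe equations. Their driving term is the logarithm of $\mP(\lambda+i/2)/\mP(\lambda-i/2)$, divided by $i$. The Gaudin matrix $G$ is the Jacobian of the left side of \eqref{BE} with respect to all rapidities. Let $\hh_\alpha$ and $\hh_\beta'$ have the components $h_\alpha(\lambda_j)$ and $h_\beta'(\lambda_j)$ on the first level, and zero on the others.

Every step in the construction of $V$ commutes with $SU(D)$. The ferromagnetic reference state $\ket0$ is therefore an eigenstate too. We denote its eigenvalues by $E_\beta^{\rm ref}$.

\head{Theorem 4.} {\it For every $d>0$ there are constants $C_d$ and $\rho_d>0$, independent of $L$, such that the following holds for $\rho\le\rho_d$. Let $\ket\phi$ be the normalized vector $V\ket\psi$, for a solution with $|\lambda_j\pm i/2|\ge d$ for all $j$. Then
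\begin{align}
\label{ABA}
\sum_xp(\lambda_j-\theta_x)&=L\Big(p(\lambda_j)-\sum_\alpha\kappa_\alpha h_\alpha(\lambda_j)\Big)+O\big((C_d\rho)^L\big),\\
\label{Eb}
E_\beta-E^{\rm ref}_\beta&=\sum_jh_\beta(\lambda_j)+O\big(C_d^L\rho^{L+1-\beta}\big).
\end{align}
If $G$ is invertible and $\alpha+\beta-1\le L$, then
\begin{equation}
\label{main}
\bra\phi J^{[L]}_{\alpha,\beta}(x)\ket\phi-\bra0J^{[L]}_{\alpha,\beta}(x)\ket0=\hh'_\beta\cdot G^{-1}\cdot\hh_\alpha+O\Big((1+\|G^{-1}\|)\,C_d^L\rho^{L+2-\alpha-\beta}\Big).
\end{equation}}

\head{Proof.} For $|\lambda\pm i/2|\ge d/2$ we have $|h_\gamma(\lambda)|\le C_d^\gamma$. Since $\sum_xp(\lambda-\theta_x)=L\,(p(\lambda)-\sum_\gamma\mu_\gamma h_\gamma(\lambda))$, equation \eqref{mean} gives \eqref{ABA}.

On a disc around $u=0$ whose radius depends only on $d$, the ratio $\Lambda/\Lambda_1$ is holomorphic and bounded by $C_d^L$. It equals one at all $\theta_x$. Dividing $\Lambda/\Lambda_1-1$ by $\mP$ and using the maximum principle, we see that the ratio is $1+O((C_d\rho)^L)$ for $|u|\le C\rho$. Its logarithm is therefore holomorphic there and vanishes at the nodes, so it does not contribute to the interpolation. The same applies to the reference state. We obtain the exact relation
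\[
E_\beta-E_\beta^{\rm ref}=\sum_jh_{\beta,L}(\lambda_j),
\]
where $h_{\beta,L}(\lambda)$ is the coefficient of $u^{\beta-1}$ in the interpolation polynomial of $p(\lambda)-p(\lambda-u)$. As in \eqref{I}, the difference $s^{\beta-1}(h_{\beta,L}-h_\beta)$ vanishes modulo $s^L$. Thus \eqref{schwarz} gives \eqref{Eb}.

The one-particle error terms in both estimates are holomorphic in $\lambda$, and in $\kappa$ bounded by $2\rho$. By the Cauchy estimate a $\lambda$-derivative costs a factor $C_d$, and $\partial_\alpha$ costs a factor $\rho^{1-\alpha}$. If $G$ is invertible, the rapidities and the Bethe vector depend analytically on $\kappa_\alpha$. Differentiating \eqref{BE} gives
\[
G\,\partial_\alpha\boldsymbol\lambda=L\,\hh_\alpha+O\big(C_d^L\rho^{L+1-\alpha}\big).
\]
We substitute this into the derivative of $\sum_jh_{\beta,L}(\lambda_j)$, and apply Theorem 3 to $\ket\phi$ and to $\ket0$. \done

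As a check, put $\kappa=0$ and send $\rho\to0$ at fixed $L$. Then $V\to1$, and the error in \eqref{main} vanishes. We recover the exact formula of \cite{BPP,P1} for every $D$, in the range $\alpha+\beta-1\le L$ argued for in \cite{P1}.

An example with infinitely many couplings is the chain of \cite{BDS}, whose rapidity map is $\Omega_\kappa(u)=\frac12(u+\sqrt{u^2-4g^2})$. Its non-zero couplings are $\kappa_{2k+1}=\binom{2k}{k}g^{2k}$, so we can take $\rho=2|g|$. Up to normalization and a constant, its Hamiltonian is $\sum_{k\ge0}\binom{2k+1}{k}g^{2k}Q^\kappa_{2k+2}$. By Theorem 1 this all-loop series converges for small $g$ in our basis. A different finite volume realization of this particular chain is provided by the Hubbard model \cite{RSS}.

\section{Discussion}
\label{sec:disc}

We showed that the boost deformations define convergent quasi-local charges and currents, and that they can be completed to exactly integrable chains in every finite volume. The wrapping errors are exponentially small, and the current mean values keep their Gaudin matrix form at finite coupling.

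The results hold for small couplings, and we did not try to optimize the constants. Convergence was proven for one choice of the densities, and we make no claim about other choices. The finite volume completion is not unique, and ours depends on $\rho$ at the wrapping order. We do not claim that it reproduces the wrapping terms of \cite{Gombor} or those of the gauge theory. Finally, Theorem 4 excludes rapidities close to $\pm i/2$, where the asymptotic Bethe equations are singular. Theorems 2 and 3 cover these states too.

We mention three open problems.
\begin{itemize}
\item {\bf Bi-local deformations.} These change the scattering phase, so they cannot be produced by numerical inhomogeneities. Our method does not decide whether their series converge.
\item {\bf The radius of convergence.} It would be interesting to know whether the optimal radius is determined by the singularities of the deformed dispersion relations, including those of the bound states.
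\item {\bf Open chains.} A boundary version of Lemma 2 could give similar control over the deformations of open chains and their boundary operators.
\end{itemize}

\end{document}
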